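\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{assp}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SM}{\mathbb{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\II}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ut}{\underline{t}}

\title{\bf Hybrid Stochastic Functional Differential Equations with Long Memory: Stability, Approximations and Numerics for All Time}
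\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a hybrid stochastic functional differential equation (SFDE) with infinite delay is almost surely stable, and when its finite-delay truncations approximate it uniformly for all time. We require these properties to persist under small Lipschitz perturbations. If the memory fades like $|u|^{-\beta}$, then for every linear equation each property is equivalent to stability in the moment of order exactly $1/\beta$. When this moment is not stable, an arbitrarily small perturbation causes almost sure exponential growth and an infinite truncation error. When it is stable, a finite-memory Euler--Maruyama scheme converges on the whole half-line with an explicit order. For highly nonlinear SFDEs we deduce a necessary and sufficient principle of linearised stability, and the exact condition under which stabilisation by noise or switching survives long memory.
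\end{abstract}

\section{Introduction}

Models in population dynamics, finance and control often combine noise, abrupt changes of regime and dependence on the whole past. They lead to hybrid stochastic functional differential equations (SFDEs) with infinite delay. A computer can keep only a finite part of the past. Li, Li, Mao and Song \cite{LLMS} therefore replaced such an equation, which they call type (B), by an equation of type (A), with a finite delay $k$. For exponentially fading memory they proved convergence as $k\to\infty$ on bounded time intervals.

Two of their motives were the presence of long memory in applications and the unjustified use of type-(A) simulations to illustrate results on type-(B) equations. However, long memory usually fades polynomially, and the questions put to simulations, stability above all, concern $t\to\infty$. This leaves the following problem: \emph{when is a type-(B) SFDE with polynomially fading memory almost surely stable, and when do its truncations follow it for all time?} Since coefficients are never known exactly, we ask for properties that are robust, meaning that they persist under small Lipschitz perturbations. For a linear equation and the memory weight $|u|^{-\beta}$, our answer is
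$$
\begin{array}{c}\text{robust almost}\\ \text{sure stability}\end{array}
\iff
\begin{array}{c}\text{stability in the}\\ \text{moment of order }1/\beta\end{array}
\iff
\begin{array}{c}\text{robust approximation}\\ \text{on }[0,\infty).\end{array}
$$
The exponent has a simple heuristic explanation. A peak of height one leaves a forcing of order $j^{-\beta}$ after $j$ units of time. If the noise amplifies each such forcing by an independent copy of a factor $R$, then the mean number of new peaks is $\sum_j\PP(j^{-\beta}R\ge1)\approx\E R^{1/\beta}$.

Four lines of earlier work are relevant.
\begin{itemize}
\item Li, Li and Mao \cite{LLM} gave sufficient conditions for memory truncation and explicit schemes to preserve exponential stability. Ergodicity is studied in \cite{WYM,ZX}, and invariant measures are approximated in \cite{LSHLM}. These works assume exponentially fading memory and dissipativity.

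\item For linear equations without delay, almost sure exponential stability is equivalent to exponential stability of sufficiently small moments, and it survives small perturbations \cite{Arn,Kha}. Equivalences between the moment stability of an equation and that of its discretisations are proved in \cite{HMS,Mao15}. For finite delay, characterisations of mean-square stability are given in \cite{AL,AT}.

\item For It\^o--Volterra equations, Appleby \cite{App03} derived almost sure stability from integrability of a moment of order $p\ge2$, or $p\ge1$ when the noise has no memory. Decay rates for scalar equations with subexponential kernels are estimated in \cite{App04,AR}. Appleby and Flynn \cite{AF} extended stabilisation by noise \cite{Mao94} to exponentially fading kernels.

\item Fractional moments control non-negative scalar recursions with power-law memory, such as ARCH$(\infty)$ processes \cite{DRS} and disordered pinning models \cite{DGLT}. Lower bounds for such polymer models come from rare favourable stretches of the noise \cite{BG,GT}. We borrow both ideas. Those works rely on positivity, which is not available for general SFDEs.
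\end{itemize}

This paper contributes the following.
\begin{itemize}
\item Theorem \ref{main} proves the equivalences above, including the critical case, for every bounded linear coefficient. The dimension is arbitrary, and both drift and diffusion may have infinite memory. There is no sign, commutativity, non-degeneracy or dissipativity condition. A further equivalent condition is a test on a single finite-delay equation.

\item Theorem \ref{fail} shows that if the moment condition fails, an arbitrarily small perturbation gives exponential growth and an infinite truncation error, almost surely.

\item Theorems \ref{rate} and \ref{EM} bound the errors of truncation and of the Euler--Maruyama (EM) method, with the supremum over $[0,\infty)$ inside the expectation. Example \ref{ex1} shows that the order in $k$ is optimal.

\item Theorems \ref{lin} and \ref{noise} give necessary and sufficient conditions for highly nonlinear equations.
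\end{itemize}
The perturbation in Theorem \ref{fail} is nonlinear and depends on time, as the coefficients in \cite{LLMS} may. Theorem \ref{volt} finds the same threshold for an autonomous linear Volterra equation.

Section 2 sets out the notation and the basic estimates, and Section 3 proves the equivalence. Section 4 applies it to particular classes of SFDEs. Section 5 treats the EM method and two examples.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $|c|_r$ for the $\ell^r$ norm of a sequence, and $*$ for convolution of sequences indexed by $0,1,\dots$. For $p>0$ put
$$
\|Y\|_p=(\E|Y|^p)^{1/p},\qquad s=s(p)=p\wedge1 .
$$
Then $\|\cdot\|_p^s$ is subadditive. The letter $C$ denotes constants that may change from line to line.

Let $B$ be a $d$-dimensional Brownian motion. Let $\theta$ be an independent, right-continuous, irreducible Markov chain on a finite set $\SM=\{1,2,\dots,|\SM|\}$, with generator $\Gamma$. Their augmented filtration is $(\F_t)$. By irreducibility,
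$$
\rho:=\min_{i,j}\PP(\theta(1)=j\mid\theta(0)=i)>0 .
$$
Put $Z(t)=(t,B_1(t),\dots,B_d(t))^T$. We combine a drift $f$ and a diffusion coefficient $g$ into one $n\times(1+d)$ matrix, so that $f\,\dd t+g\,\dd B=(f,g)\,\dd Z$.

Fix $\beta>0$ and $r\in(1,\infty]$ with $\beta r>1$. Let $r'\in[1,\infty)$ be conjugate to $r$, and set
$$
q=1/\beta<r,\qquad w_j=(1+j)^{-\beta}.
$$
For continuous $\f:(-\infty,0]\to\RR^n$ define
$$
[\f]_j=\max_{-j-1\le u\le-j}|\f(u)|,\qquad
\|\f\|=\big|(w_j[\f]_j)_{j\ge0}\big|_r,\qquad
\|\f\|_*=\big|([\f]_j)_{j\ge0}\big|_r .
$$
The phase space $\BB$ consists of the $\f$ with $\|\f\|<\infty$ and $w_j[\f]_j\to0$. For $r=\infty$ it is the polynomial counterpart of the space in \cite{LLMS}. Values of $r$ near $1$ suit integral kernels. Stability will refer to initial data in $\DD=\{\f:\|\f\|_*<\infty\}$, which for $r=\infty$ is the space of bounded continuous functions.

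\begin{assp}\label{A}
Each entry of $L(\f,i)\in\RR^{n\times(1+d)}$ is the integral of $\f$ against a finite row-vector-valued measure on $(-\infty,0]$. Let $\kappa$ be the sum of the total variations of these measures over all entries and all $i\in\SM$, and put $\kappa_j=\kappa((-j-1,-j])$. Then $(\kappa_j/w_j)_{j\ge0}\in\ell^{r'}$.
\end{assp}

This assumption is in force throughout. Compactly supported functions are dense in $\BB$, so by the Riesz theorem it says only that each $L(\cdot,i)$ is a bounded linear map on $\BB$.

An \emph{$\e$-perturbation} is a Borel map $P:\BB\times\SM\times[0,\infty)\to\RR^{n\times(1+d)}$ with
$$
P(0,i,t)=0,\qquad |P(\f,i,t)-P(\phi,i,t)|\le\e\|\f-\phi\| .
$$
With $x_t(u)=x(t+u)$, we consider the equations
\begin{align}
\dd x(t)&=L(x_t,\theta(t))\,\dd Z(t),\label{linear}\\
\dd x(t)&=\Phi(x_t,\theta(t),t)\,\dd Z(t),\qquad \Phi=L+P,\label{sfde}
\end{align}
with $x_0=\xi\in\BB$ and $\theta(0)=i_0$. Both have unique global solutions, by the usual Picard iteration (see, e.g., \cite{MY}).

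\begin{defn}
Let $A_m(p)$ be the supremum of $\|\max_{m\le t\le m+1}|x(t)|\|_p$ over the solutions of \eqref{linear} with $i_0\in\SM$, $|\xi(\cdot)|\le1$ and $\xi=0$ on $(-\infty,-1]$. We call $L$ \emph{$p$-stable} if
$$
\sum_{m\ge0}A_m(p)^{s(p)}<\infty .
$$
\end{defn}

This is the $p$th moment analogue of integrability of the resolvent of a Volterra equation. For finite delay it reduces to moment exponential stability; see Corollary \ref{findel}.

For a path $x$ and $m\in\mathbb Z$, write $x^*_m=\max_{m\le t\le m+1}|x(t)|$. Then
\begin{equation}\label{blocks}
[x_t]_j\le x^*_{m-j}\vee x^*_{m-j-1},\qquad m\le t\le m+1 .
\end{equation}
For a non-negative sequence $c=(c_m)_{m\in\mathbb Z}$ put $S^k_m(c)=|(w_jc_{m-j})_{j\ge k}|_r$. By \eqref{blocks}, $\|x_t\|\le CS^0_m(x^*)$ on $[m,m+1]$.

\begin{lemma}\label{weights}
\textup{(i)} If $q\wedge1\le s\le1$ and $c_a\ge0$, then $\sum_{a\ge1}(a^{-\beta}c_a)^s\le C|c|_{r'}^s$. In particular $\sum_j\kappa_j^s<\infty$.

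\textup{(ii)} If $p\in(q,r]$ is finite, then for all $k,N\ge0$,
$$
\sum_{m=0}^NS^k_m(c)^p\le C(1+k)^{1-\beta p}\Big(\big|(c_m)_{m<0}\big|_r^p+\sum_{m=0}^Nc_m^p\Big).
$$
\end{lemma}

\begin{proof}
(i) It suffices to take $s=q\wedge1$. If $s=1$, use H\"older's inequality and $\beta r>1$. If $s=q<1$, the sum is $\sum_a a^{-1}c_a^q$. H\"older's inequality applies with the exponents $r'/q$ and $r'/(r'-q)>1$.

(ii) Since $p\le r$, the indices $j\le m$ contribute at most $C\sum_{k\le j\le m}w_j^pc_{m-j}^p$ to $S^k_m(c)^p$. The indices $j>m$ contribute at most $Cw_{k\vee m}^p|(c_l)_{l<0}|_r^p$. Now sum over $m$ and use $\beta p>1$.
\end{proof}

For a progressively measurable matrix process $v$ put $\bar v_m=(\int_m^{m+1}|v(t)|^2\dd t)^{1/2}$.

\begin{lemma}\label{local}
Let $p>0$. Suppose that $\dd y=U\,\dd Z$ on $[m,m+1]$, where $|U(t)|\le K\sup_{m\le\tau\le t}\|y_\tau\|+|v(t)|$. Then, with $C$ independent of $m$, $y$ and $v$,
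$$
\E\Big[\sup_{m\le t\le m+1}\|y_t\|^p\Bigm|\F_m\Big]\le C\big(\|y_m\|^p+\E[\bar v_m^p\mid\F_m]\big).
$$
\end{lemma}

\begin{proof}
Let $Y(t)=\max_{m\le\tau\le t}|y(\tau)|$, so that $\|y_t\|\le C(\|y_m\|+Y(t))$. Write $\E_m$ for expectation given $\F_m$. The Burkholder--Davis--Gundy inequality holds for continuous local martingales for every $p>0$. For $m\le t<t+h\le m+1$ it gives
$$
\E_mY(t+h)^p\le C\big(\E_mY(t)^p+\|y_m\|^p+\E_m\bar v_m^p\big)+Ch^{p/2}\,\E_mY(t+h)^p .
$$
The same holds for the process stopped when $Y$ reaches a given level. Fix $h$ with $Ch^{p/2}\le1/2$, absorb the last term, remove the stopping, and iterate finitely many times.
\end{proof}

Since $y^*_m\le\|y_{m+1}\|$, the solutions of \eqref{linear} and \eqref{sfde} have moments of all orders, which grow at most exponentially.

For a linear coefficient $L'$, the \emph{$L'$-response} to $v$ is the solution of
$$
\dd y=\big(L'(y_t,\theta(t))+v(t)\big)\dd Z,\qquad y_0=0 .
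$$
Initial data can be converted into an input. Extend $\xi$ to a function $\tilde\xi$ on $\RR$ by $\tilde\xi(t)=((1-t)^+)^2\xi(0)$ for $t\ge0$, and put
\begin{equation}\label{V}
V_{L'}\xi(t,i)=L'(\tilde\xi_t,i)-(\tilde\xi'(t),0),\qquad t\ge0 .
\end{equation}
This function is continuous in $t$. If $\dd x=(L'(x_t,\theta(t))+v)\dd Z$ and $x_0=\xi$, then $x-\tilde\xi$ is the $L'$-response to $V_{L'}\xi(t,\theta(t))+v(t)$.

\begin{lemma}\label{super}
Let $L$ be $p$-stable. There is a summable sequence $\alpha\ge0$ such that the $L$-response $y$ to any $v$ satisfies
\begin{equation}\label{conv}
\|y^*_m\|_p^s\le\sum_{l=0}^m\alpha_{m-l}\|\bar v_l\|_p^s,\qquad m\ge0 .
\end{equation}
Consequently, with $C$ independent of $N$ and $v$,
\begin{equation}\label{gain}
\sum_{m=0}^N\E(y^*_m)^p\le C\sum_{m=0}^N\E\bar v_m^p .
\end{equation}
\end{lemma}

\begin{proof}
Write $y=\sum_ly^{(l)}$, where $y^{(l)}$ is the response to $v\II_{[l,l+1)}$. This process vanishes up to time $l$, and Lemma \ref{local} gives $\|(y^{(l)})^*_l\|_p\le C\|\bar v_l\|_p$. Its segment at time $l+1$ vanishes on $(-\infty,-1]$. Conditioning on $\F_{l+1}$ therefore gives
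$$
\|(y^{(l)})^*_m\|_p\le CA_{m-l-1}(p)\|\bar v_l\|_p,\qquad m>l .
$$
Subadditivity proves \eqref{conv}. Young's convolution inequality in $\ell^{p/s}$ then gives \eqref{gain}.
\end{proof}

\section{Approximations by SFDEs with finite delay}

\subsection{Truncated SFDEs}

For an integer $k\ge2$, let $\chi_k$ equal $1$ on $[-k,0]$, vanish on $(-\infty,-k-1]$ and be linear in between. The truncation of \eqref{sfde} is the finite-delay equation
\begin{equation}\label{trunc}
\dd x^k(t)=\Phi(\chi_kx^k_t,\theta(t),t)\,\dd Z(t),\qquad x^k_0=\xi .
\end{equation}
In \cite{LLMS} the discarded past is replaced by its value at $-k$. We use a cut-off because it has norm one on $\BB$ for every $r$.

We also need a measure of how strongly a finite-delay equation amplifies an input. Let $L_k$ be obtained by restricting the measures in Assumption \ref{A} to $(-k,0]$. A \emph{test input} is a process $\zeta(t,\theta(t))$, where $\zeta$ is deterministic, continuous in $t\in[0,k]$, zero for $t>k$, and $|\zeta|\le1$. Put
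$$
M_l(y)=\big|(y^*_m)_{lk\le m<(l+1)k}\big|_r,\qquad
\delta_a=\big|(\kappa_j)_{ak\le j<(a+1)k}\big|_{r'} .
$$
Let $b_l(p)$ be the supremum of $\|M_l(y)\|_p$ over all $i_0$ and all $L_k$-responses $y$ to test inputs. These quantities depend on $k$. Define
$$
G_k(p)=\sum_{l\ge0}b_l(p)^{s(p)},\qquad D_k(p)=\sum_{a\ge1}\delta_a^{s(p)} .
$$
Thus $G_k$ involves only the finite-delay equation, and $D_k$ only the size of the discarded memory. We have $\delta_a\le(ak)^{-\beta}|(\kappa_j/w_j)_{ak\le j<(a+1)k}|_{r'}$. Since $r'<\infty$, Lemma \ref{weights}(i) gives
\begin{equation}\label{Dk}
k^{\beta s(q)}D_k(q)\le C\big|(\kappa_j/w_j)_{j\ge k}\big|_{r'}^{s(q)}\to0\qquad(k\to\infty).
\end{equation}

Our main result is the following. Recall that $q=1/\beta$.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[\textup{(a)}] $L$ is $q$-stable.
\item[\textup{(b)}] There is $\e>0$ such that, for every $\e$-perturbation and all $\xi\in\DD$, $i_0\in\SM$, the solution of \eqref{sfde} tends to zero almost surely.
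\item[\textup{(c)}] There is $\e>0$ such that, for every $\e$-perturbation and all $\xi\in\DD$, $i_0\in\SM$, we have $\sup_{t\ge0}|x(t)-x^k(t)|\to0$ in probability as $k\to\infty$.
\item[\textup{(d)}] For some $k\ge2$, $G_k(q)<\infty$ and $4G_k(q)D_k(q)<1$.
\item[\textup{(e)}] $L$ is $p$-stable for some $p\in(q,r)$.
\end{itemize}
\end{theorem}

The proof occupies the rest of this section.

\subsection{The finite-delay test}

\begin{lemma}\label{ad}
If $L$ is $q$-stable, then the inequalities in \textup{(d)} hold for all large $k$.
\end{lemma}

\begin{proof}
Let $s=s(q)$ and let $y$ be the $L_k$-response to a test input. It is also the $L$-response to $v=\zeta-(L-L_k)(y_t,\theta(t))$. By \eqref{blocks},
$$
\bar v_m\le\II_{\{m<k\}}+\sum_{j\ge k}\kappa_j(y^*_{m-j}+y^*_{m-j-1}).
$$
Put $\psi_m=\|y^*_m\|_q^s$ and $\nu_j=\kappa_j^s\II_{\{j\ge k\}}+\kappa_{j-1}^s\II_{\{j>k\}}$. Then \eqref{conv} gives
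$$
\psi\le\alpha*\II_{[0,k)}+\alpha*\nu*\psi .
$$
For large $k$ we have $|\alpha|_1|\nu|_1\le1/2$. Since $\nu_0=0$, iteration of this inequality terminates at each index. It yields $\psi\le\tilde\alpha*\II_{[0,k)}$, where
$$
\tilde\alpha=\sum_{j\ge0}(\alpha*\nu)^{*j}*\alpha,\qquad|\tilde\alpha|_1\le2|\alpha|_1 .
$$
As $q<r$, we have $\|M_l(y)\|_q\le k^{1/q}\max_{lk\le m<(l+1)k}\|y^*_m\|_q$. Hence
$$
b_l(q)^s\le k^{\beta s}\sum_{(l-1)k\le j<(l+1)k}\tilde\alpha_j,
$$
where $\tilde\alpha_j=0$ for $j<0$. Thus $G_k(q)\le4|\alpha|_1k^{\beta s}$, and \eqref{Dk} finishes the proof.
\end{proof}

\begin{lemma}\label{de}
If \textup{(d)} holds, then $L$ is $p$-stable for $p=q$ and for all $p>q$ close enough to $q$.
\end{lemma}

\begin{proof}
Fix $k$ as in (d). Constants in this proof may depend on $k$.

\emph{Step 1: $b_l(q)$ decays geometrically.} Let $x$ solve \eqref{linear} with $L_k$ in place of $L$, with $|\xi|\le1$ on $[-k,0]$. The function $V_{L_k}\xi$ in \eqref{V} is bounded by a constant and vanishes for $t\ge2k$. It is therefore a constant times the sum of two test inputs, started at times $0$ and $k$. So, with $s=s(q)$,
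\begin{equation}\label{free}
\|M_l(x)\|_q^s\le C\big(b_l(q)^s+b_{l-1}(q)^s\big),\qquad l\ge1 .
\end{equation}
Choose $l_0$ for which the right side is at most $2^{-s}$. At time $(l+1)k$ a test input has ended, and the segment of length $k$ of its response $y$ is bounded by $M_l(y)$. Restarting there gives $b_{l+l_0+1}(q)\le b_l(q)/2$ for every $l\ge0$.

\emph{Step 2: the test holds for $p$ near $q$.} Lemma \ref{local} gives $b_l(2q)\le\ee^{C(l+1)}$. For $q<p<2q$, H\"older's inequality gives $b_l(p)\le b_l(q)^{1-h}b_l(2q)^h$, where $h\downarrow0$ as $p\downarrow q$. By Step 1 and dominated convergence, $\limsup_{p\downarrow q}G_k(p)\le G_k(q)$. Also $D_k(p)\to D_k(q)$. Hence, for all $p\ge q$ close enough to $q$,
\begin{equation}\label{testp}
G_k(p)<\infty,\qquad4G_k(p)D_k(p)<1 .
\end{equation}

\emph{Step 3: restoring the memory.} Fix such a $p$ and let $s=s(p)$. Let $x$ solve \eqref{linear} with data as in the definition of $A_m(p)$. Then $y=x-\tilde\xi$ is the $L_k$-response to $v(t,\theta(t))$, where
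$$
v(t,i)=V_L\xi(t,i)+(L-L_k)(y_t,i).
$$
The second term uses only the values of $y$ up to time $t-k$. Thus the restriction of $v$ to $[lk,(l+1)k]\times\SM$ is an $\F_{lk}$-measurable continuous function. By \eqref{blocks} and H\"older's inequality on each group $ak\le j<(a+1)k$, it is bounded by the $\F_{lk}$-measurable variable
$$
h_l=d_l+2\sum_{a\ge1}\delta_a\big(M_{l-a}(y)+M_{l-a-1}(y)\big).
$$
Here $M_l(y)=0$ for $l<0$, and $d_l=2\cdot\II_{\{l=0\}}+\kappa([-(l+1)k-1,-lk+1])$. By Lemma \ref{weights}(i), $\sum_ld_l^s<\infty$.

Given $\F_{lk}$, the part of the input on this interval is $h_l$ times a test input. By superposition,
$$
\|M_l(y)\|_p^s\le\sum_{j=0}^lb_{l-j}(p)^s\|h_j\|_p^s .
$$
Let $\psi_l<\infty$ be the supremum of the left side over the initial data. Summation gives
$$
\sum_{l=0}^N\psi_l\le G_k(p)\Big(\sum_{l\ge0}d_l^s+4D_k(p)\sum_{l=0}^N\psi_l\Big).
$$
By \eqref{testp}, $\sum_l\psi_l<\infty$. Finally, $\sum_mA_m(p)^s\le1+k\sum_l\psi_l$.
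\end{proof}

\subsection{Approximations with polynomial convergence order}

\begin{theorem}\label{rate}
Let $L$ be $p$-stable for some finite $p\in(q,r]$. There are $\e,C,k_0>0$ such that, for every $\e$-perturbation and all $\xi\in\DD$, $i_0\in\SM$, $k\ge k_0$,
\begin{gather}
\sum_{m\ge0}\E\sup_{m\le t\le m+1}\|x_t\|^p\le C\|\xi\|_*^p,\label{sum}\\
\Big\|\sup_{t\ge0}|x(t)-x^k(t)|\Big\|_p\le Ck^{-(\beta-1/p)}\|\xi\|_* .\label{err}
\end{gather}
In particular, $x(t)\to0$ almost surely.
\end{theorem}

\begin{proof}
Take $\e\le1$. The process $x-\tilde\xi$ is the $L$-response to $V_L\xi+P(x_t,\theta(t),t)$, and $|V_L\xi(t,i)|\le C\|\tilde\xi_t\|$. Apply \eqref{gain}, and then Lemma \ref{weights}(ii) to $\tilde\xi^*$ and $x^*$. This gives
$$
\sum_{m=0}^N\E(x^*_m)^p\le C\|\xi\|_*^p+C\e^p\sum_{m=0}^N\E(x^*_m)^p .
$$
For small $\e$ the last term can be absorbed. Another use of Lemma \ref{weights}(ii) proves \eqref{sum}.

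Next, let $X$ satisfy $X_0=\xi$, $\dd X=(\Phi(X_t,\theta(t),t)+v(t))\dd Z$ and $\E(X^*_m)^p<\infty$ for all $m$. Then $X-x$ is the $L$-response to an input bounded by $|v(t)|+\e\|X_t-x_t\|$. The same absorption gives, for small $\e$,
\begin{equation}\label{resid}
\sum_{m=0}^N\E\big((X-x)^*_m\big)^p\le C\sum_{m=0}^N\E\bar v_m^p .
\end{equation}
Take $X=x^k$. Then $|v(t)|\le C\|(1-\chi_k)X_t\|\le CS^k_m(X^*)$ on $[m,m+1]$. If $\Sigma_N$ denotes the left side of \eqref{resid}, then Lemma \ref{weights}(ii) and \eqref{sum} give
$$
\Sigma_N\le Ck^{1-\beta p}\big(\|\xi\|_*^p+\Sigma_N\big).
$$
Since $\beta p>1$, we can absorb $\Sigma_N$ for large $k$. Letting $N\to\infty$ proves \eqref{err}.
\end{proof}

\subsection{Loss of stability and of approximation}

The next lemma makes the heuristic of the introduction rigorous. Its hypothesis on $\Xi$ involves only the mean, and this is what settles the critical case. The proof uses a threshold rule, in the spirit of classical stopping problems such as \cite{Dav}.

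\begin{lemma}\label{growth}
Let $(W_j)_{j\ge0}$ be non-negative and adapted to a filtration $(\G_j)$, with $W_0>0$. Let $\Xi\ge0$ be a random variable with $\E\Xi>6$. Suppose that, for all $0\le l<j$ and $c>0$,
\begin{equation}\label{hyp}
\PP\Big(W_j\ge\frac{cW_l}{j-l}\Bigm|\G_{j-1}\Big)\ge\PP(\Xi\ge c).
\end{equation}
Then $\limsup_{j\to\infty}j^{-1}\log W_j>0$ almost surely.
\end{lemma}

\begin{proof}
Set $\Lambda_0=0$ and define recursively
$$
c_j=3j\,\ee^{-\Lambda_{j-1}},\qquad\pi_j=\PP(\Xi\ge c_j),\qquad\Lambda_j=\Lambda_{j-1}+\pi_j .
$$
Comparison with $\int_0^\infty\ee^{-t}\dd t$ gives
\begin{equation}\label{haz}
\sum_{j\ge1}\pi_j\ee^{-\Lambda_j}\le1 .
\end{equation}
Since $c_{j+1}\le c_j+3\ee^{-\Lambda_j}$, we have
$$
\E(\Xi\wedge c_{j+1})\le\E(\Xi\wedge c_j)+3\pi_j\ee^{-\Lambda_j}.
$$
As $c_1=3$, it follows that $\E(\Xi\wedge\sup_jc_j)\le6<\E\Xi$. Hence $\pi:=\PP(\Xi>\sup_jc_j)>0$, and $\pi_j\ge\pi$ for all $j$.

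Define stopping times by $l_0=0$ and $l_{i+1}=l_i+\tau_i$, where
$$
\tau_i=\min\{j\ge1:W_{l_i+j}\ge c_jW_{l_i}/j\}.
$$
By \eqref{hyp}, $\PP(\tau_i>j\mid\G_{l_i})\le\ee^{-\Lambda_j}\le\ee^{-\pi j}$, so these times are finite. By construction,
$$
\log W_{l_{i+1}}-\log W_{l_i}\ge\log3-\Lambda_{\tau_i-1}.
$$
Moreover, by \eqref{haz},
$$
\E[\Lambda_{\tau_i-1}\mid\G_{l_i}]=\sum_{j\ge1}\pi_j\PP(\tau_i>j\mid\G_{l_i})\le1 .
$$
The variables $\Lambda_{\tau_i-1}\le\tau_i$ have uniformly bounded conditional second moments. The strong law for martingale differences gives, almost surely,
$$
\liminf_{i\to\infty}\frac{\log W_{l_i}}{i}\ge\log3-1>0,\qquad
\limsup_{i\to\infty}\frac{l_i}{i}\le\frac1{1-\ee^{-\pi}} .
$$
The assertion follows.
\end{proof}

\begin{theorem}\label{fail}
Suppose that \textup{(d)} fails. Let $\e>0$, $0\ne\xi\in\BB$ and $i_0\in\SM$. There is an $\e$-perturbation, positively homogeneous in $\f$, for which
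\begin{equation}\label{expl}
\limsup_{t\to\infty}\frac1t\log|x(t)|>0\quad\text{a.s.}
\end{equation}
and $\sup_{t\ge0}|x(t)-x^{k'}(t)|=\infty$ a.s.\ for all sufficiently large $k'$.
\end{theorem}

\begin{proof}
Put $s=s(q)$ and $\eta=2^{-\beta-2}\e$. Choose $c_0>0$ with $\rho(\eta c_0/\ee)^q>24$.

\emph{Step 1: an input with a large response.} Define
$$
\hat L(\f,i)=L_k\big(\ee^{-\cdot/k}\f(\cdot),i\big)+(\f(0)/k,0).
$$
Since $\ee^t-1\le2t$ on $[0,1]$,
$$
|(\hat L-L)(\f,i)|\le\frac{[\f]_0}{k}+2\sum_{j\ge0}\Big(\frac{j+1}{k}\wedge1\Big)\kappa_j[\f]_j .
$$
By H\"older's inequality and dominated convergence in $\ell^{r'}$, the operator norm of $\hat L-L$ tends to zero as $k\to\infty$. Since (d) fails, \eqref{Dk} gives $k^{-\beta s}G_k(q)\to\infty$. Fix $k$ so large that this operator norm is at most $\e/2$, that $\xi$ is not identically zero on $[-k,0]$, and that
$$
G_k(q)>\sum_{l\ge0}\big(c_0((l+1)k)^\beta\ee^{-l}\big)^s .
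$$
There are then an index $l_*$, an initial mode $i_*$ and a test input $\zeta$ whose $L_k$-response $y$ satisfies
$$
\|M_{l_*}(y)\|_q>c_0T_0^\beta\ee^{-l_*},\qquad T_0=(l_*+1)k .
$$
The process $z(t)=\ee^{t/k-1}y(t)$ is the $\hat L$-response to $\hat\zeta=\ee^{t/k-1}\zeta$, and $|\hat\zeta|\le1$. The variable $R=|(z^*_m)_{0\le m<T_0}|_r$ is at least $\ee^{l_*-1}M_{l_*}(y)$. Hence
\begin{equation}\label{Rbig}
\E R^q\ge(c_0/\ee)^qT_0 .
\end{equation}

\emph{Step 2: the perturbation.} Let $T=T_0+1$. Define the seminorms
$$
N_a(\f)=\big|([\f]_j)_{(a-1)T\le j<aT}\big|_r,\quad
H(\f)=\sup_{a\ge1}\frac{N_a(\f)}{(aT)^\beta},\quad
I(\f)=\sum_{j\ge0}2^{-j-1}w_j[\f]_j .
$$
Clearly $I(\f)\le\|\f\|$. For $0\le\tau<T$ we have $[\f(\cdot-\tau)]_j\le[\f]_{j+\lfloor\tau\rfloor}+[\f]_{j+\lfloor\tau\rfloor+1}$. If $j<aT$, both indices on the right are less than $2aT$. Therefore
$$
H(\f(\cdot-\tau))\le2^{\beta+1}\|\f\| .
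$$
Fix a unit vector $\mathbf u\in\RR^n$. Given signs $\varsigma_j\in\{-1,1\}$, $j\ge0$, set
$$
Q(\f,i,jT+\tau)=
\begin{cases}
\eta\,I(\f)\,(\mathbf u,0),&0\le\tau<1,\\
\eta\,\varsigma_j\,H(\f(\cdot-\tau))\,\hat\zeta(\tau-1,i),&1\le\tau<T .
\end{cases}
$$
Then $P=\hat L-L+Q$ is a positively homogeneous $\e$-perturbation, and $\Phi=\hat L+Q$. The first unit of each period allows the chain to reach $i_*$. The term containing $I$ is needed only in Step 4.

\emph{Step 3: exponential growth.} For the moment take the $\varsigma_j$ to be independent fair signs, independent of $(B,\theta)$. Let $\G_j$ be generated by $\F_{jT}$ and $\varsigma_0,\dots,\varsigma_{j-1}$. Put $W_j=N_1(x_{jT})^q$. Then $W_0>0$. Since $\beta q=1$,
\begin{equation}\label{HW}
H(x_{jT})^q\ge\frac{W_l}{(j+1-l)T},\qquad0\le l\le j .
\end{equation}
On $[jT+1,(j+1)T]$ the equation is linear, with an input of fixed amplitude $\eta H(x_{jT})$. On this interval, therefore,
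$$
x=x^\circ+\eta\,\varsigma_jH(x_{jT})\,z^{(j)} .
$$
Here $x^\circ$ solves the unforced $\hat L$-equation from the segment $x_{jT+1}$, and $z^{(j)}$ is the response to $\hat\zeta$ started at time $jT+1$. Neither depends on $\varsigma_j$. Let $R_j$ be formed from $z^{(j)}$ as $R$ was formed from $z$. By the triangle inequality, at least one of the two values of $\varsigma_j$ gives
$$
W_{j+1}\ge\big(\eta H(x_{jT})R_j\big)^q .
$$
Given $\G_j$, the event $\theta(jT+1)=i_*$ has probability at least $\rho$. Given also this event, $R_j$ has the law of $R$. Together with \eqref{HW}, this proves \eqref{hyp} for a variable $\Xi$ with
$$
\PP(\Xi\ge c)=\frac\rho2\,\PP\big((\eta R)^q/T\ge c\big),\qquad c>0 .
$$
By \eqref{Rbig} and $T\le2T_0$, we have $\E\Xi\ge\frac\rho4(\eta c_0/\ee)^q>6$. Since $W_j^\beta\le T\max_{(j-1)T\le t\le jT}|x(t)|$, Lemma \ref{growth} gives \eqref{expl}. By Fubini's theorem, \eqref{expl} holds for some deterministic sequence of signs. Fix one.

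\emph{Step 4: the truncation error.} Let $k'\ge k$ and $e=x-x^{k'}$. Note that $\hat L(\chi_{k'}\f,i)=\hat L(\f,i)$. On each interval $[jT,jT+1]$ we thus have
$$
\dd e=\eta\big(I(x_t)-I(\chi_{k'}x_t)\big)\mathbf u\,\dd t+U\,\dd Z,\qquad|U(t)|\le C\|e_t\| .
$$
Put $U=0$ outside these intervals. Consider the event $\Omega_0=\{\sup_t|e(t)|<\infty\}$. There $U$ is bounded, because $|w|_r<\infty$. The martingale part of $\int_0^tU\,\dd Z$ then has quadratic variation $O(t)$, so it is $o(t)$ a.s.\ on $\Omega_0$. Consequently
$$
\int_{jT}^{jT+1}\big(I(x_t)-I(\chi_{k'}x_t)\big)\dd t=o(j)\quad\text{a.s.\ on }\Omega_0 .
$$
The integrand is at least $\sum_{a>k'}2^{-a-1}w_a[x_t]_a$. This is at least a fixed positive multiple of the maximum of $|x|$ over $[(j-1)T-k'-1,\,jT-k'-1]$. Hence $x(t)=o(t)$ a.s.\ on $\Omega_0$, and \eqref{expl} forces $\PP(\Omega_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
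By Lemmas \ref{ad} and \ref{de}, (a) is equivalent to (d), and (d) implies (e). By Theorem \ref{rate}, (e) implies (b) and (c). By Theorem \ref{fail}, each of (b) and (c) implies (d).
\end{proof}

\section{Important classes of SFDEs}

\subsection{Finite delay}

A finite-delay model usually neglects some remote memory. The next result says when this is harmless.

\begin{coro}\label{findel}
Let $\kappa$ have compact support. Then \textup{(b)} and \textup{(c)} hold if and only if \eqref{linear} is exponentially stable in the moment of order $q=1/\beta$, that is, $\E(x^*_m)^q\le C\ee^{-cm}\|\xi\|^q$ for some $C,c>0$ and all initial data.
\end{coro}

\begin{proof}
Exponential stability implies (a). Conversely, (a) gives (d) for all large $k$, for which $L_k=L$. Step 1 of Lemma \ref{de} and \eqref{free} then give exponential stability.
\end{proof}

Every moment thus has a pathwise meaning. For example, mean-square exponential stability is exactly robust almost sure stability for the weight $|u|^{-1/2}$. An exponentially fading norm is dominated by $\|\cdot\|$ for every $\beta$, so exponential stability of any positive moment protects a finite-delay equation against small perturbations of that kind. This is why the threshold does not appear for exponentially fading memory.

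\subsection{Highly nonlinear SFDEs}

Let $\Psi:\BB\times\SM\times[0,\infty)\to\RR^{n\times(1+d)}$ be Borel, with $\Psi(0,i,t)=0$, and Lipschitz on bounded subsets of $\BB$ uniformly in $(i,t)$. No growth condition is imposed. We say that $L$ is its \emph{linearisation} if the Lipschitz constant of $\Psi-L$ on $\{\|\f\|\le h\}$ tends to zero with $h$, uniformly in $(i,t)$. The zero solution is \emph{asymptotically stable in probability} if, for every $h>0$ and $i_0$,
$$
\PP\Big(x\text{ is global},\ \sup_{t\ge0}\|x_t\|<h,\ \lim_{t\to\infty}x(t)=0\Big)\to1\quad\text{as }\|\xi\|_*\to0 .
$$

\begin{theorem}\label{lin}
Let $\Psi$ have linearisation $L$. Then $L$ is $1/\beta$-stable if and only if there is $\e>0$ such that, for every $\e$-perturbation $P$, the zero solution of $\dd x=(\Psi+P)(x_t,\theta(t),t)\,\dd Z$ is asymptotically stable in probability.
\end{theorem}

\begin{proof}
Let $P_h$ be the composition of $\Psi-L$ with the radial retraction onto the ball of radius $h$. The retraction is $2$-Lipschitz, so the Lipschitz constant of $P_h$ tends to zero with $h$. On the ball, $\Psi=L+P_h$.

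If $L$ is $q$-stable, then (e) holds, and \eqref{sum} applies to $L+P_h+P$ for small $h$ and $\e$. The solution for this coefficient tends to zero, and $\sup_t\|x_t\|<h$ with probability at least $1-C\|\xi\|_*^p/h^p$. On that event it coincides with the solution for $\Psi+P$.

If $L$ is not $q$-stable, let $\e>0$ and fix $0\ne\xi\in\DD$. Take an $\e/2$-perturbation $P'$ from Theorem \ref{fail}. For small $h$, $P=P'-P_h$ is an $\e$-perturbation, and $\Psi+P=L+P'$ on the ball. By homogeneity, the solution from $c\xi$ leaves the ball almost surely for every $c>0$.
\end{proof}

\subsection{Stabilisation by noise or switching}

Let $B$ be scalar and let $\mu_i,\sigma_i\in\RR$ for $i\in\SM$. Put
$$
\CE(t,\tau)=\exp\Big(\int_\tau^t\big(\mu_{\theta(u)}-\tfrac12\sigma_{\theta(u)}^2\big)\dd u+\int_\tau^t\sigma_{\theta(u)}\dd B(u)\Big).
$$
Let $\lambda(p)$ be the largest real eigenvalue of
\begin{equation}\label{matrix}
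\Gamma+\operatorname{diag}\big(p\mu_i+\tfrac12p(p-1)\sigma_i^2\big).
\end{equation}
It is continuous in $p$. By the Feynman--Kac formula and the Perron--Frobenius theorem, $\E\,\CE(t,0)^p$ lies between two positive multiples of $\ee^{\lambda(p)t}$. So the scalar coefficient $L(\f,i)=(\mu_i\f(0),\sigma_i\f(0))$ is $p$-stable if and only if $\lambda(p)<0$.

We first consider the scalar equation
\begin{equation}\label{scalar}
\dd x=\big(\mu_{\theta(t)}x(t)+\e J(x_t)\big)\dd t+\sigma_{\theta(t)}x(t)\,\dd B,\qquad\e>0 .
\end{equation}

\begin{theorem}\label{volt}
Let $\xi\ge0$ have compact support, with $\xi(0)>0$. Let either
$$
J(\f)=\int_{-\infty}^0(1-u)^{-\gamma}\f(u)\,\dd u,\quad\gamma>1,
\qquad\text{or}\qquad
J(\f)=\|\f\|,\quad\gamma=\beta .
$$
\begin{itemize}
\item[\textup{(i)}] If $\lambda(1/\gamma)<0$, then $x(t)\to0$ a.s.\ for all small $\e$.
\item[\textup{(ii)}] If $\lambda(1/\gamma)>0$, then \eqref{expl} holds for every $\e>0$.
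\item[\textup{(iii)}] In the integral case, if $\lambda(p)>0$, then for every $\e>0$ the variables $k^{\gamma-1/p}\sup_{t\ge0}|x(t)-x^k(t)|$ are not bounded in probability as $k\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) For the norm this follows from Theorem \ref{main}. For the integral, choose $\beta\in(1,\gamma)$ with $\lambda(1/\beta)<0$, and then $r>1$ with $(\gamma-\beta)r'>1$. Then $J$ is bounded on the corresponding space $\BB$, and Theorem \ref{main} applies again.

(ii) We have
\begin{equation}\label{voc}
x(t)=\CE(t,0)\xi(0)+\e\int_0^t\CE(t,\tau)J(x_\tau)\,\dd\tau .
\end{equation}
Hence $x$ has no first zero and stays positive. For both functionals, and all $\f\ge0$ and $t\ge0$,
\begin{equation}\label{Jlow}
J(\f)\ge(2+t)^{-\gamma}\int_{-t-1}^{-t}\f(u)\,\dd u .
\end{equation}
For an integer $T\ge3$ put
$$
Y_j=\int_{jT-1}^{jT}x(t)\,\dd t,\qquad
R_j=\int_{jT-1}^{jT}\int_{(j-1)T+1}^{(j-1)T+2}\CE(t,\tau)\,\dd\tau\,\dd t .
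$$
Let $R$ have the law of $R_1$ given $\theta(1)=1$. The variable $R_1$ is the product of $\int_1^2\CE(2,\tau)\dd\tau$, $\CE(T-1,2)$ and $\int_{T-1}^T\CE(t,T-1)\dd t$. The Markov property therefore gives
\begin{equation}\label{Rprop}
\PP(R_j\ge c\mid\F_{(j-1)T})\ge\rho\,\PP(R\ge c),\qquad\E R^p\ge c_p\ee^{\lambda(p)T},
\end{equation}
with $c_p>0$ independent of $T$. By \eqref{voc} and \eqref{Jlow},
$$
Y_j\ge\e\,(2T(j-l))^{-\gamma}\,Y_lR_j,\qquad0\le l<j .
$$
Thus $W_j=Y_j^{1/\gamma}$ satisfies \eqref{hyp} for a variable $\Xi$ of mean $\rho\,\e^{1/\gamma}\E R^{1/\gamma}/(2T)$. This exceeds $6$ for large $T$, and Lemma \ref{growth} applies.

(iii) The error $e=x-x^k$ solves
$$
e(t)=\e\int_0^t\CE(t,\tau)\big[J(\chi_ke_\tau)+J((1-\chi_k)x_\tau)\big]\dd\tau,
$$
so $e\ge0$ by Picard iteration. By \eqref{Jlow}, $J((1-\chi_k)x_\tau)\ge(3k)^{-\gamma}Y_0$ for $k+1\le\tau\le2k$. Taking $k=NT$, we obtain
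$$
\sup_{t\ge0}e(t)\ge\e\,(3k)^{-\gamma}\,Y_0\max_{N<j\le2N}R_j .
$$
Suppose the assertion is false. Then there is $C$ such that, for all large $T$ and all $N\ge1$,
$$
\PP\Big(\max_{N<j\le2N}R_j\ge C(NT)^{1/p}\Big)\le\frac12 .
$$
By \eqref{Rprop}, this implies $\PP(R\ge C(NT)^{1/p})\le1/(\rho N)$. Hence $\E R^{p_1}=O(T)$ for each $p_1\in(0,p)$. This contradicts \eqref{Rprop} when $p_1$ is so close to $p$ that $\lambda(p_1)>0$.
\end{proof}

We deduce a global result for drifts of arbitrary growth. Consider in $\RR^n$ the equation
\begin{equation}\label{hn}
\dd x=f(x_t,\theta(t),t)\,\dd t+\sigma_{\theta(t)}x(t)\,\dd B .
\end{equation}
Here $f$ is Borel, vanishes at $\f=0$, is Lipschitz on bounded sets uniformly in $(i,t)$, and satisfies
\begin{equation}\label{oneside}
\f(0)^Tf(\f,i,t)\le\mu_i|\f(0)|^2+\e|\f(0)|\,\|\f\| .
\end{equation}

\begin{theorem}\label{noise}
If $\lambda(1/\beta)<0$, there is $\e>0$ such that, under \eqref{oneside}, every solution of \eqref{hn} with $\xi\in\DD$ is global and tends to zero almost surely. If $\lambda(1/\beta)\ge0$, then for every $\e>0$ some autonomous scalar equation satisfying \eqref{oneside} has a solution with $\xi\in\DD$ and property \eqref{expl}.
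\end{theorem}

\begin{proof}
The process $\hat x=x/\CE(\cdot,0)$ is absolutely continuous. By \eqref{oneside}, $\frac{\dd}{\dd t}|\hat x(t)|\le\e\|x_t\|/\CE(t,0)$ almost everywhere. Hence, up to explosion,
$$
|x(t)|\le\CE(t,0)|\xi(0)|+\e\int_0^t\CE(t,\tau)\|x_\tau\|\,\dd\tau .
$$
Let $z$ solve \eqref{scalar} with $J=\|\cdot\|$ and initial function $|\xi|$. The norm is monotone, so Gronwall's inequality, applied pathwise to the running maximum of $(|x|-z)^+$, gives $|x|\le z$. If $\lambda(1/\beta)<0$ and $\e$ is small, then $z(t)\to0$ by Theorem \ref{main}.

If $\lambda(1/\beta)\ge0$, take $f(\f,i)=(\mu_i+\e/2)\f(0)+\e\|\f\|/2$. Adding $\e/2$ to every $\mu_i$ raises $\lambda(1/\beta)$ by $\e/(2\beta)$. So Theorem \ref{volt}(ii) applies.
\end{proof}

\section{Numerical methods}

\subsection{Convergence on the half-line}

Suppose now that $P$, and hence $\Phi$, does not depend on $t$. Let $1/\Delta$ be a positive integer and $t_j=j\Delta$. Set $X(t_j)=\xi(t_j)$ for $j\le0$, and
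\begin{equation}\label{scheme}
X(t_{j+1})=X(t_j)+\Phi(\chi_k\bar X_{t_j},\theta(t_j))\big(Z(t_{j+1})-Z(t_j)\big),\qquad j\ge0,
\end{equation}
where $\bar X$ is the piecewise linear interpolant of the grid values. Each step uses only the last $1+(k+1)/\Delta$ of them.

\begin{theorem}\label{EM}
Let $L$, $p$ and $\e$ be as in Theorem \ref{rate}, and let $P$ be an autonomous $\e$-perturbation. Let $\vartheta\in(0,1/2)$. Suppose that $\xi\in\DD$ and that its $\vartheta$-H\"older constants on the intervals $[-j-1,-j]$ form an $\ell^r$ sequence. Then, for all large $k$ and small $\Delta$,
$$
\Big\|\sup_{t\ge0}|x(t)-\bar X(t)|\Big\|_p\le C\big(k^{-(\beta-1/p)}+\Delta^\vartheta\big),
$$
where $C$ is independent of $k$ and $\Delta$. Moreover, $\bar X(t)\to0$ almost surely.
\end{theorem}

\begin{proof}
Put $\ut=\Delta\lfloor t/\Delta\rfloor$. Extend the grid values to a continuous process by
$$
X_0=\xi,\qquad\dd X=\Phi(\chi_k\bar X_{\ut},\theta(\ut))\,\dd Z .
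$$
Since $\|\bar X_{\ut}\|\le\|X_{\ut}\|$, Lemma \ref{local} applies to $X$, uniformly in $k$ and $\Delta$. The estimate \eqref{resid} holds with a process $v$ satisfying
\begin{equation}\label{vEM}
|v(t)|\le C\big(\|(1-\chi_k)X_t\|+\|\bar X_{\ut}-X_t\|+\|X_t\|\II_{\{\theta(t)\ne\theta(\ut)\}}\big).
\end{equation}
We bound the three terms for $t\in[m,m+1)$. The first is at most $CS^k_m(X^*)$.

For the second, let $\omega_m$ be the largest oscillation of $X$ over a grid cell in $[m,m+1]$. The points $\ut+u$ and $t+u$ lie in the same cell or in adjacent cells. Hence $[\bar X_{\ut}-X_t]_j\le2(\omega_{m-j}\vee\omega_{m-j-1})$, and the second term is at most $CS^0_m(\omega)$. By assumption, $|(\omega_m)_{m<0}|_r\le C\Delta^\vartheta$. For $m\ge0$, choose $p_1\ge p\vee2$ with $1/2-1/p_1\ge\vartheta$. Applying the Burkholder--Davis--Gundy inequality on each cell, and then Lemma \ref{local}, we get
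$$
\E[\omega_m^{p_1}\mid\F_m]\le C\Delta^{p_1/2-1}\|X_m\|^{p_1}.
$$
By Jensen's inequality,
\begin{equation}\label{osc}
\E\omega_m^p\le C\Delta^{\vartheta p}\,\E\|X_m\|^p .
\end{equation}

For the third term, the set of $t\in[m,m+1)$ with $\theta(t)\ne\theta(\ut)$ has measure at most $\Delta$ times the number of jumps of $\theta$ in that interval. This number has uniformly bounded conditional moments of every order. By the conditional Cauchy--Schwarz inequality and Lemma \ref{local}, the third term contributes at most $C\Delta^{p/2}\E\|X_m\|^p$ to $\E\bar v_m^p$.

Let $\Sigma_N$ be the left side of \eqref{resid}. These bounds, Lemma \ref{weights}(ii) and \eqref{sum} give
$$
\Sigma_N\le C\big(k^{1-\beta p}+\Delta^{\vartheta p}\big)(1+\Sigma_N).
$$
Absorb $\Sigma_N$ and let $N\to\infty$. Since $(\bar X-X)^*_m\le\omega_m$, it follows from \eqref{osc} and Lemma \ref{weights}(ii) that
$$
\sum_{m\ge0}\E\big((\bar X-x)^*_m\big)^p\le C\big(k^{1-\beta p}+\Delta^{\vartheta p}\big).
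$$
Together with \eqref{sum}, this proves both assertions.
\end{proof}

By Theorem \ref{main}, a suitable $p$ exists whenever \eqref{linear} is robustly almost surely stable. So the scheme needs no further stability hypothesis on the coefficients.

\subsection{Examples}

\begin{expl}\label{ex1}
Consider \eqref{scalar} with the kernel $(1-u)^{-\gamma}$ in two settings. In the first there is one mode, with $\mu=1$ and $\sigma=2$, so that $\lambda(p)=p(2p-1)$. In the second,
$$
\Gamma=\begin{pmatrix}-1&1\\2&-2\end{pmatrix},\qquad(\mu_1,\mu_2)=(-2,2),\qquad\sigma_1=\sigma_2=0,
$$
and the matrix \eqref{matrix} has trace $-3$ and determinant $2p(1-2p)$. In both settings $\lambda(p)$ is negative for $0<p<1/2$ and positive for $p>1/2$. Without memory, the almost sure exponents are $-1$ and $-2/3$ respectively.

Let $1<\gamma<2$. By Theorem \ref{volt}(ii), the infinite-delay equation has exponential growth \eqref{expl} for every $\e>0$. Yet for any fixed $k$, the solutions of the truncated equation tend to zero almost surely once $\e$ is small, by Theorem \ref{main} with $\beta>2$. The finite-delay model then gives the wrong answer to the stability question.

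Let $\gamma>2$. Then the equation is almost surely stable for small $\e$. Apply Theorem \ref{rate} with $p$ just below $1/2$, $\beta$ just below $\gamma$, and $r$ near $1$. For each order below $\gamma-2$, the truncations converge on $[0,\infty)$ with that order when $\e$ is small enough. By Theorem \ref{volt}(iii), no order above $\gamma-2$ is possible for any $\e>0$. Hence the exponent $\beta-1/p$ in \eqref{err} cannot be improved in general.
\end{expl}

\begin{expl}
Take $r=\infty$ and
$$
\dd x=\big(-x(t)+\e\|x_t\|\big)\dd t+x(t)\,\dd B .
$$
Here $\lambda(p)=p(p-3)/2$, so the equation with $\e=0$ is exponentially stable in mean square. If the noise is removed instead, the equation is stable for small $\e$, whatever $\beta>0$ is. With both noise and memory, Theorem \ref{volt} gives almost sure stability for small $\e$ when $\beta>1/3$, and exponential growth \eqref{expl} for every $\e>0$ when $\beta<1/3$.
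\end{expl}

\end{document}
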